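\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{definition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\EE{\mathbb{E}}
\def\FF{\mathcal{F}}
\def\one{\mathbf{1}}

\begin{document}

\title{Which Non-Bayesian Rules Guarantee Social Learning?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider agents who repeatedly pool the beliefs of their neighbors and then update on private signals. They are known to learn the state if their pooling rules satisfy a curvature bound and their attention to others decays more slowly than $1/t$. We replace both conditions by necessary and sufficient ones. Learning is guaranteed if every rule lies between a weighted harmonic mean and the corresponding arithmetic mean. On every network, admitting any other homogeneous rule for just one agent destroys the guarantee. Attention may decay at any rate, provided that its sum over time is infinite.

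\vspace{4mm}
\noindent Keywords: social learning, non-Bayesian updating, opinion pooling, networks.
\end{abstract}

\newpage

\section{Introduction}\label{sec-introduction}

Since \citet{degroot1974}, much of the theory of learning in networks has assumed that people combine the opinions of others by a rule of thumb. \citet{jadbabaie2012} showed that linear averaging, together with Bayesian use of a stream of private signals, leads everyone to the truth. \citet{molavi2018} asked which other rules do so. They proved that a homogeneous rule works if its logarithmic curvature lies in $[-1,1]$, and that attention to neighbors may vanish as long as it does so more slowly than $1/t$. Recently, \citet{oukaci2026} showed that agents may switch freely among such rules. These conditions are only sufficient, and to our knowledge the exact class of rules that guarantee learning has not been determined.

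In this paper we determine it. Call a rule \emph{moderate} if the score it gives to a state is at least a weighted harmonic mean, and at most the corresponding arithmetic mean, of the probabilities that the neighbors assign to that state. Every rule satisfying the curvature bound is moderate, but the converse fails.

Proposition \ref{prop-moderate} shows that moderate rules lead to learning. They may differ across agents and periods, and signals may be correlated across agents. The network may change arbitrarily, as long as self-weights and long-run influence are bounded away from zero. Within this class of networks we give the exact connectivity condition that guarantees learning. In the setting of the papers above, where attention in period $t$ is of order $\lambda_t$, the condition is $\sum_t\lambda_t=\infty$ rather than $t\lambda_t\to\infty$ (Corollary \ref{coro-attention}).

The remaining results show that moderation is necessary. If everyone observes everyone else and uses the same rule, then learning is guaranteed if and only if that rule is moderate (Proposition \ref{prop-common}). The same holds on every network for a common power mean (Proposition \ref{prop-power}). Our main converse, Proposition \ref{prop-one-agent}, takes any network, any agent, and any rule that is not moderate. It constructs a society that fails to learn, although this agent uses the rule only periodically and all other pooling is arithmetic or harmonic. On undirected networks only one agent needs to receive signals, so correlation plays no role. The moderate rules are therefore the largest class of homogeneous rules to which the guarantee of \citet{oukaci2026} extends.

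The two bounds in the definition guard against different failures. Likelihood ratios in favor of a false state have mean one. When that state is nearly ruled out, arithmetic averaging keeps its probability roughly constant in expectation. A rule that exceeds the arithmetic mean at some profile of beliefs adds a little whenever this profile occurs, and a suitable signal makes it occur again and again. The false state then keeps coming back. A rule that falls below the harmonic mean does damage when the \emph{true} state is nearly ruled out, and society can become certain of a falsehood. Between the bounds, an average of the odds against the truth is a supermartingale.

\subsection{Related literature}

The closest papers are \citet{molavi2018} and \citet{oukaci2026}, whose model we use. The first gives behavioral foundations for the model and shows by example that learning can fail without its hypotheses. The inequalities that define moderation already appear in this line of work as consequences of the curvature bound; see \citet[footnote 6]{oukaci2026}. Our contribution is that these inequalities alone suffice, under weaker assumptions on the network and the signals, and that they are necessary.

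Specific rules have been studied in more detail. \citet{nedic2017} and \citet{lalitha2018} treat log-linear pooling, and \citet{kayaalp2022} compare its speed with that of linear pooling. \citet{parasnis2022} study linear pooling on networks with irregular connectivity. Our assumptions on changing networks, and the use of convex functions weighted by long-run influence, come from the work of \citet{touri2014} on products of stochastic matrices. Identifying the state from forecasts several steps ahead is an idea of \citet{molavi2011}.

The role of the arithmetic mean in our converse results parallels its role in merging dependent e-values \citep{vovk2021,wang2025}. To show that mislearning is possible from every prior, we move interior beliefs along a finite run of signals that has positive probability, as \citet[Lemma 2]{azrieli2025} do for a single receiver.

\section{The model}\label{sec-model}

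\subsection{Environment}

There are $n\ge2$ agents and a finite set of states $\Theta$. The true state is $\theta^*$. In each period $t=1,2,\ldots$ agent $i$ observes a signal $s_{i,t}$ from a finite set, with likelihoods $\ell_i(s|\theta)>0$. Signal profiles $(s_{1,t},\ldots,s_{n,t})$ are i.i.d.\ over time with marginals $\ell_i(\cdot|\theta^*)$, and every profile has positive probability. This includes signals that are independent across agents.

Agent $i$ \emph{distinguishes} $\theta$ if $\ell_i(\cdot|\theta)\ne\ell_i(\cdot|\theta^*)$. The signal structure is \emph{identifying} if every $\theta\ne\theta^*$ is distinguished by some agent. We write $\mu_{i,t}$ for the belief of $i$ in period $t$, and $\mu_t(\theta)=(\mu_{1,t}(\theta),\ldots,\mu_{n,t}(\theta))$. The priors $\mu_{i,0}$ have full support. Products, quotients and powers of vectors are taken coordinatewise, and $\one=(1,\ldots,1)$.

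\subsection{Pooling beliefs}

\begin{definition}\label{def-rule}
A \textbf{rule} is a nondecreasing function $\psi:(0,\infty)^n\to(0,\infty)$ that is homogeneous of degree one, satisfies $\psi(\one)=1$, and is differentiable at $\one$. Its \textbf{weights} are the probability vector $a=\nabla\psi(\one)$.
\end{definition}

Monotonicity and homogeneity imply that a rule is continuous and that $\min_jx_j\le\psi(x)\le\max_jx_j$. The leading examples are the power means $(\sum_ja_jx_j^\alpha)^{1/\alpha}$, where $\alpha=0$ stands for the geometric mean. The cases $\alpha=1$ and $\alpha=-1$ are the arithmetic mean $A_a$ and the harmonic mean $H_a$.

A \emph{society} specifies a rule $\psi_{i,t}$ for each agent $i$ and period $t\ge0$. Its weights $a_{ij,t}$ form a stochastic matrix $W_t$. Agents first pool and then apply Bayes rule:
\[
\zeta_{i,t}(\theta)=\frac{\psi_{i,t}(\mu_t(\theta))}{\sum_{\theta'}\psi_{i,t}(\mu_t(\theta'))},\qquad
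\mu_{i,t+1}(\theta)=\frac{\ell_i(s_{i,t+1}|\theta)\,\zeta_{i,t}(\theta)}{\sum_{\theta'}\ell_i(s_{i,t+1}|\theta')\,\zeta_{i,t}(\theta')}.
\]

A \emph{network} $G$ is a strongly connected directed graph that specifies who listens to whom, with all agents listening to themselves. A rule of agent $i$ is \emph{on $G$} if it depends only on the agents to whom $i$ listens, and gives each of them positive weight. A society is on $G$ if all its rules are.

A society \emph{learns} if almost surely $\mu_{i,t}(\theta^*)\to1$ for all $i$. It is \emph{reliable} if it learns for every state space, identifying signal structure, and priors. We will meet two kinds of failure under a given signal structure. A society \emph{never learns} if, whatever the priors, the probability that all beliefs converge to the truth is zero. It \emph{mislearns} if, whatever the priors, with positive probability all beliefs converge to a false state.

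\subsection{Moderate rules}

\begin{definition}\label{def-moderate}
A rule $\psi$ with weights $a$ is \textbf{moderate} if $H_a(x)\le\psi(x)\le A_a(x)$ for every $x$.
\end{definition}

The \emph{dual} of $\psi$ is the rule $\psi^*(x)=1/\psi(\one/x)$. It has the same weights as $\psi$, and $\psi^{**}=\psi$. Since $A_a^*=H_a$, a rule is moderate exactly when it and its dual are both at most $A_a$. The curvature bound of \citet{molavi2018} makes both functions concave \citep[footnote 6]{oukaci2026}. They then lie below their tangent plane $A_a$, so the rule is moderate. The next example shows that moderation is strictly weaker.

\begin{example}\label{example-median}
Let $n=3$ with equal weights $a$, and consider the clipped median
\[
\psi(x)=\max\{H_a(x),\min\{\operatorname{median}(x),A_a(x)\}\}.
\]
It lies between $H_a$ and $A_a$, so it is differentiable at $\one$ and moderate. The slope of $y\mapsto\psi(1,y,3)$ jumps from $1/3$ to $1$ at $y=3/2$, so $\psi$ is not concave.
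\hfill\qed
\end{example}

\section{Changing networks}\label{sec-changing}

We begin with the positive result. It applies to sequences of weights under which no agent becomes negligible.

\begin{definition}\label{def-regular}
The weights $(W_t)$ are \textbf{regular} if there are $\kappa>0$ and probability row vectors $\pi_t$ such that $\pi_t=\pi_{t+1}W_t$, $\pi_{i,t}\ge\kappa$ and $a_{ii,t}\ge\kappa$ for all $i$ and $t$.
\end{definition}

The number $\pi_{i,t}$ measures the long-run influence of the belief of $i$ in period $t$. For example, any sequence of doubly stochastic matrices with diagonals bounded away from zero is regular. Link two agents $i$ and $j$ if $\sum_t(a_{ij,t}+a_{ji,t})=\infty$, and call the connected components of the resulting graph \emph{communities}.

\begin{proposition}\label{prop-moderate}
Fix regular weights, a signal structure, and priors. The following are equivalent:\\
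(i) For every $\theta\ne\theta^*$, every community contains an agent who distinguishes $\theta$.\\
(ii) Every society of moderate rules with these weights learns.\\
(iii) The society of arithmetic means with these weights learns.
\end{proposition}

The earlier results fix a network $G$, constants $\underline a,\bar a\in(0,1)$ and attention levels $\lambda_t\in(0,1)$, and assume
\begin{equation}\label{eqn-attention}
a_{ij,t}\ge\underline a\lambda_t\ \text{ if $i$ listens to $j\ne i$},\qquad \sum_{j\ne i}a_{ij,t}\le\bar a\lambda_t .
\end{equation}
\citet[Theorem 1]{oukaci2026} prove learning under (\ref{eqn-attention}) for smooth rules with curvature in $[-1,1]$, independent signals, and $t\lambda_t\to\infty$. All three assumptions can be relaxed.

\begin{corollary}\label{coro-attention}
Suppose the weights satisfy (\ref{eqn-attention}). Then every society of moderate rules with these weights is reliable if and only if $\sum_t\lambda_t=\infty$.
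\end{corollary}

Thus attention may decay like $1/(t\log t)$, or be concentrated in an arbitrarily sparse infinite set of periods. A periodic society on a network satisfies (\ref{eqn-attention}) with constant $\lambda_t$, so it is reliable if its rules are moderate.

\section{A common rule}\label{sec-common}

We turn to necessity. The following example shows how a rule above the arithmetic mean keeps a false state alive.

\begin{example}\label{example-quadratic}
Two agents use $\psi(x)=\sqrt{(x_1^2+x_2^2)/2}$. Each observes a coin that lands heads with probability $1/2$ in the true state and $3/4$ in the only false state. The two coins differ with probability $2/3$. When the pooled probability of the false state is small, it is multiplied in each period by approximately $\psi(L)$, where $L$ is the pair of likelihood ratios. This factor equals $\sqrt{5/4}$, $3/2$ and $1/2$ with probabilities $2/3$, $1/6$ and $1/6$. Its expected logarithm is $\frac16\log\frac{75}{64}>0$, so the probability of the false state cannot converge to zero. Either agent would have learned the state alone.
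\hfill\qed
\end{example}

Any violation of moderation can be exploited in a similar way.

\begin{proposition}\label{prop-common}
Suppose all agents use the same rule $\psi$ in every period, and all its weights $a_j$ are positive. The society is reliable if and only if $\psi$ is moderate. If $\psi>A_a$ somewhere, there is an identifying two-state signal structure under which it never learns. If $\psi<H_a$ somewhere, there is one under which it mislearns.
\end{proposition}

For power means, the boundary is the same on every network.

\begin{proposition}\label{prop-power}
Consider a society on any network in which each agent has time-invariant weights and uses the power mean with a common exponent $\alpha$. The society is reliable if and only if $|\alpha|\le1$.
\end{proposition}

\section{One agent in an arbitrary network}\label{sec-one-agent}

Our last result shows that no rule can be added to the moderate ones, on any network.

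\begin{proposition}\label{prop-one-agent}
Let $G$ be a network and let $\psi$ be a rule of agent 1 on $G$. The following are equivalent:\\
(i) $\psi$ is moderate.\\
(ii) Every periodic society on $G$ is reliable if its rules are arithmetic or harmonic means, except that agent 1 may sometimes use $\psi$.

If $\psi$ is not moderate, then some society as in (ii) never learns or mislearns under an identifying two-state signal structure. If $G$ is undirected, this structure can be chosen so that only one agent receives signals.
\end{proposition}

In the proof, a rare signal and a few rounds of averaging produce a profile at which $\psi$ exceeds the arithmetic mean. Agent 1 applies $\psi$, which raises the expected score of the false state. An uninformed neighbor then absorbs a small fraction of the result and passes it on to everyone else. Taking only a small fraction turns the gain in expectation into a gain in expected logarithm, so it compounds from one cycle to the next. Violations of the harmonic bound are handled by duality.

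\section{Discussion}\label{sec-discussion}

\subsection{The standing assumptions}

Proposition \ref{prop-moderate} fails if some signal profiles are impossible. Let two agents use the arithmetic mean with equal weights. Their coins land heads with probability $1/2$ in the true state, and with probabilities $1/4$ and $3/4$ in two false states. If the priors are uniform and the coins always differ, then the two posteriors average back to the prior in every period.

Regularity cannot simply be dropped either. An uninformed agent who listens to nobody never learns, even though an informed agent who listens to them places both in the same community.

\subsection{The scope of the characterization}

Proposition \ref{prop-one-agent} characterizes the rules that agents can be allowed to choose freely. It does not say that every society containing an immoderate rule fails, since other rules may offset it. We do not characterize reliability for each heterogeneous society separately. The necessity parts of Propositions \ref{prop-common} and \ref{prop-power}, and of Proposition \ref{prop-one-agent} for directed networks, use correlated signals. Finally, homogeneity and monotonicity are needed only for necessity. The proof of Proposition \ref{prop-moderate} uses nothing about the rules except the two inequalities of Definition \ref{def-moderate}.

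\appendix

\section{Proofs}

\noindent\textbf{Proof of Proposition \ref{prop-moderate}}

\smallskip

Write $p_{i,t}=\mu_{i,t}(\theta^*)$. Let $A_{i,t}$ and $H_{i,t}$ be the arithmetic and harmonic means of $(p_{j,t})_j$ with weights $(a_{ij,t})_j$, and put
\[
g_{i,t}=\frac{A_{i,t}}{H_{i,t}}-1\ge0,\qquad d_{i,t}=\frac1{H_{i,t}}-\frac1{\zeta_{i,t}(\theta^*)}.
\]
The following lemma shows that when $d_{i,t}$ is small, a moderate rule acts almost linearly.

\begin{lemma}\label{lemma-linear}
If $\psi_{i,t}$ is moderate, then
\[
\sum_ja_{ij,t}(p_{j,t}-A_{i,t})^2\le g_{i,t}\le d_{i,t}
\quad\text{and}\quad
\Big\|\zeta_{i,t}-\sum_ja_{ij,t}\mu_{j,t}\Big\|_1\le2d_{i,t}.
\]
\end{lemma}

\begin{proof}
Drop the indices $i,t$. Since $p_j\le1$,
\[
\sum_ja_j(p_j-A)^2\le\sum_ja_j\frac{(p_j-A)^2}{p_j}=\frac{A^2}H-A=Ag\le g.
\]
Let $u(\theta)=\psi(\mu(\theta))$ and $\bar u(\theta)=\sum_ja_j\mu_j(\theta)$. Moderation gives $u\le\bar u$ and $u(\theta^*)\ge H$. With $e=\sum_{\theta\ne\theta^*}(\bar u(\theta)-u(\theta))\ge0$,
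\[
\frac1{\zeta(\theta^*)}=1+\frac{1-A-e}{u(\theta^*)}\le1+\frac{1-A-e}{H}\le\frac1H-g-e .
\]
Thus $d\ge g+e$. It follows that $\|u-\bar u\|_1\le e+A-H\le d$. Finally, $\|\zeta-u\|_1=1-\sum_\theta u(\theta)=\|u-\bar u\|_1$.
\end{proof}

Consider any society of moderate rules with the given weights. Let $\FF_t$ be generated by the signals up to period $t$. Define
\[
L_i(\theta,s)=\frac{\ell_i(s|\theta)}{\ell_i(s|\theta^*)},\qquad
m_{i,t}(s)=\sum_\theta\zeta_{i,t}(\theta)L_i(\theta,s),
\]
so that $\mu_{i,t+1}(\theta)=\zeta_{i,t}(\theta)L_i(\theta,s_{i,t+1})/m_{i,t}(s_{i,t+1})$. Both $L_i(\theta,\cdot)$ and $m_{i,t}$ have mean one under $\ell_i(\cdot|\theta^*)$. Let $\bar L\ge1$ be the largest likelihood ratio and $q_0>0$ the smallest probability of a signal profile. Put $d_t=\sum_id_{i,t}$ and $\gamma_t=\max_{i,s}|m_{i,t}(s)-1|$.

\medskip
\noindent\underline{Step 1}: A supermartingale.

Let $V_t=\sum_i\pi_{i,t}/p_{i,t}\ge1$. Then
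\begin{equation}\label{eqn-V}
V_{t+1}=\sum_i\pi_{i,t+1}\frac{m_{i,t}(s_{i,t+1})}{\zeta_{i,t}(\theta^*)}.
\end{equation}
The identity $\pi_t=\pi_{t+1}W_t$ gives $V_t=\sum_i\pi_{i,t+1}/H_{i,t}$. Hence
\[
\bar V_t:=\EE[V_{t+1}|\FF_t]=V_t-\sum_i\pi_{i,t+1}d_{i,t}\le V_t-\kappa d_t .
\]
So $V_t$ is a nonnegative supermartingale, $\sup_tV_t<\infty$ almost surely, and $\sum_t\EE d_t<\infty$.

Since each $m_{i,t}$ has mean one, some agent $i$ has two signals with $|m_{i,t}(s)-m_{i,t}(s')|\ge\gamma_t$. By (\ref{eqn-V}), switching between these signals while keeping all other signals fixed changes $V_{t+1}$ by at least $\kappa\gamma_t$. Thus the conditional variance of $V_{t+1}$ is at least $q_0\kappa^2\gamma_t^2/2$. For $0<z\le\bar L$ we have $\log z\le z-1-(z-1)^2/(2\bar L^2)$. Taking $z=V_{t+1}/\bar V_t$ gives
\[
\EE[\log V_{t+1}|\FF_t]\le\log V_t-\frac{q_0\kappa^2}{4\bar L^2}\,\frac{\gamma_t^2}{V_t^2}.
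\]
As $\log V_t\ge0$, we get $\sum_t\EE[\gamma_t^2/V_t^2]<\infty$.

Given $\FF_t$, let $\bar\gamma_t$ and $\bar d_t$ be the largest values of $\gamma_{t+1}$ and $d_{t+1}$ over the signal profiles of period $t+1$. Each profile has probability at least $q_0$, and $V_{t+1}\le\bar LV_t$. Therefore $\sum_t\EE\bar d_t$ and $\sum_t\EE[\bar\gamma_t^2/V_t^2]$ are finite as well. Setting $\epsilon_t=\gamma_t+\bar\gamma_t+\bar d_t$, we conclude that almost surely
\begin{equation}\label{eqn-summable}
K:=\sup_{i,t}\frac1{p_{i,t}}<\infty,\qquad\sum_td_t<\infty,\qquad\sum_t\epsilon_t^2<\infty .
\end{equation}

\medskip
\noindent\underline{Step 2}: If $i$ distinguishes $\theta$, then $\mu_{i,t+1}(\theta)=O(\epsilon_t)$.

In this step the implied constants depend only on $\kappa$ and the likelihoods. Fix the history up to $t$, and consider any signal profile $\sigma$ for period $t+1$. After this profile, $\|\mu_{j,t+1}-\zeta_{j,t}L_j(\cdot,\sigma_j)\|_1\le\gamma_t$ for every $j$. Also, for every signal $s$ of agent $i$,
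\[
\Big|\sum_\theta\zeta_{i,t+1}(\theta)(L_i(\theta,s)-1)\Big|=|m_{i,t+1}(s)-1|\le\bar\gamma_t .
\]
Approximating $\zeta_{i,t+1}$ by means of Lemma \ref{lemma-linear}, we obtain for all $\sigma$ and $s$
\[
\sum_ja_{ij,t+1}\sum_\theta\zeta_{j,t}(\theta)L_j(\theta,\sigma_j)(L_i(\theta,s)-1)=O(\epsilon_t).
\]
Keep $\sigma_j$ fixed for $j\ne i$. Take this expression at $\sigma_i=s$, and subtract its average over $\sigma_i\sim\ell_i(\cdot|\theta^*)$. The terms with $j\ne i$ cancel, leaving
\[
a_{ii,t+1}\sum_\theta\zeta_{i,t}(\theta)(L_i(\theta,s)-1)^2=O(\epsilon_t).
\]
If $i$ distinguishes $\theta$, then $L_i(\theta,s)\ne1$ for some $s$, so $\zeta_{i,t}(\theta)=O(\epsilon_t)$. Bayes rule changes this probability by a bounded factor, which proves the claim.

\medskip
\noindent\underline{Step 3}: Disagreement is summable.

Fix a realization satisfying (\ref{eqn-summable}) and a state $\theta\ne\theta^*$. Call an agent \emph{informed} if they distinguish $\theta$. Define
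\[
r_{i,t}=\frac{\mu_{i,t}(\theta)}{p_{i,t}}\in[0,K],\qquad
\bar r_{i,t}=\sum_ja_{ij,t}r_{j,t},\qquad
v_{i,t}=\sum_ja_{ij,t}(r_{j,t}-\bar r_{i,t})^2 .
\]
For informed $i$, Step 2 gives $r_{i,t+1}=O(\epsilon_t)$. For uninformed $i$ the signal does not affect $r_i$, so moderation gives
\[
r_{i,t+1}\le\frac{\sum_ja_{ij,t}p_{j,t}r_{j,t}}{H_{i,t}}
\le\frac{\sum_ja_{ij,t}p_{j,t}r_{j,t}}{A_{i,t}}+Kg_{i,t}.
\]
The last fraction equals $\bar r_{i,t}+A_{i,t}^{-1}\sum_ja_{ij,t}(p_{j,t}-A_{i,t})(r_{j,t}-\bar r_{i,t})$. By Cauchy--Schwarz and Lemma \ref{lemma-linear}, every uninformed $i$ satisfies
\begin{equation}\label{eqn-sub}
r_{i,t+1}\le\bar r_{i,t}+e_{i,t},\qquad\text{where }e_{i,t}=K\sqrt{d_tv_{i,t}}+Kd_t .
\end{equation}
For such $i$ this implies $r_{i,t+1}^2\le\bar r_{i,t}^2+2Ke_{i,t}$. Since $2K^2\sqrt{d_tv_{i,t}}\le v_{i,t}/2+2K^4d_t$, there is a constant $C$, depending on the realization, such that for all agents
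\[
r_{i,t+1}^2\le\bar r_{i,t}^2+\tfrac12v_{i,t}+C(d_t+\epsilon_t^2).
\]
Let $\Phi_t=\sum_i\pi_{i,t}r_{i,t}^2$, which also equals $\sum_i\pi_{i,t+1}(\bar r_{i,t}^2+v_{i,t})$. Then
\[
\Phi_{t+1}\le\Phi_t-\frac\kappa2\sum_iv_{i,t}+C(d_t+\epsilon_t^2).
\]
By (\ref{eqn-summable}), $\sum_tv_{i,t}<\infty$ for every $i$. By Cauchy--Schwarz, $\sum_te_{i,t}<\infty$ too.

\medskip
\noindent\underline{Step 4}: (i) implies (ii).

Fix $c>0$. Informed agents have $r_{i,t}<c$ for large $t$. So (\ref{eqn-sub}) and convexity give, for large $t$,
\[
\sum_i\pi_{i,t+1}(r_{i,t+1}-c)_+\le\sum_i\pi_{i,t}(r_{i,t}-c)_++\sum_ie_{i,t}.
\]
Hence $\sum_i\pi_{i,t}(r_{i,t}-c)_+$ converges. The functions $(r-c)_+$ with $c>0$, together with the constants, span a dense subspace of $C[0,K]$. Thus the measures $\sum_i\pi_{i,t}\delta_{r_{i,t}}$ converge weakly. The limit is supported on at most $n$ points. Because $\pi_{i,t}\ge\kappa$, the distance from each $r_{i,t}$ to this support tends to zero.

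Let $M$ be the largest point of the support, and suppose $M>0$. Choose $\eta>0$ such that $0$ and all support points other than $M$ are at most $M-3\eta$. Let $S_t=\{i:r_{i,t}>M-\eta\}$. For large $t$ this set is nonempty and contains no informed agent. Its members have $r_{i,t}=M+o(1)$, and all other agents have $r_{i,t}<M-2\eta$.

If $i\notin S_t$ is uninformed, then (\ref{eqn-sub}) and $a_{ii,t}\ge\kappa$ give $r_{i,t+1}\le M-2\kappa\eta+o(1)$. For large $t$ this excludes $i\in S_{t+1}$. So $S_t$ is eventually nonincreasing, and hence eventually equal to a fixed nonempty set $S$. If exactly one of $i,j$ belongs to $S$, then for large $t$
\[
v_{i,t}\ge a_{ii,t}a_{ij,t}(r_{i,t}-r_{j,t})^2\ge\kappa\eta^2a_{ij,t}.
\]
By Step 3, $\sum_ta_{ij,t}<\infty$ for all such pairs. Thus $S$ is a union of communities with no informed agent, contradicting (i). Therefore $M=0$, and $\mu_{i,t}(\theta)\le r_{i,t}\to0$ for all $i$. Since $\theta\ne\theta^*$ was arbitrary, the society learns.

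\medskip
\noindent\underline{Step 5}: The remaining implications.

Clearly (ii) implies (iii). Suppose (i) fails, so nobody in some community $S$ distinguishes some $\theta\ne\theta^*$. The numbers $b_t=\sum_{i\in S,j\notin S}a_{ij,t}$ are summable. Under arithmetic pooling, for $i\in S$,
\[
r_{i,t+1}=\frac{\sum_ja_{ij,t}p_{j,t}r_{j,t}}{A_{i,t}}\ge(1-Kb_t)\min_{j\in S}r_{j,t}.
\]
All $r_{j,t}$ are positive, and $K<\infty$ almost surely by Step 1. Hence $\min_{j\in S}r_{j,t}$ is almost surely bounded away from zero, and (iii) fails.
\hfill\qed

\bigskip
\noindent\textbf{Proof of Corollary \ref{coro-attention}}

\smallskip

We first show that the weights are regular. Self-weights satisfy $a_{ii,t}\ge1-\bar a\lambda_t\ge(1-\bar a)^{\lambda_t}\ge1-\bar a$. Let $u$ be the uniform row vector. By a diagonal argument, along some sequence $T\to\infty$ the limits $\pi_t=\lim uW_T\cdots W_t$ exist for all $t$. They satisfy $\pi_t=\pi_{t+1}W_t$.

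Suppose $\sum_t\lambda_t=\infty$. Starting at any period, form $n$ consecutive blocks of periods, in each of which the $\lambda_t$ sum to a number in $[1,2]$. Consider the product of the matrices of one block. Its diagonal entries are at least $(1-\bar a)^2$. If $i$ listens to $j\ne i$, summing over the period of a single move from $i$ to $j$ shows that its $(i,j)$ entry is at least $c=\underline a(1-\bar a)^2$. By strong connectivity, all entries of the product over the $n$ blocks are at least $c^n$. Hence $\pi_{i,t}\ge c^n$. All agents form one community, so Proposition \ref{prop-moderate} gives reliability.

Suppose $\Lambda=\sum_t\lambda_t<\infty$. Then $\pi_{i,t}\ge(1-\bar a)^\Lambda/n$, and every agent is a separate community. By Proposition \ref{prop-moderate}, arithmetic pooling fails under any signal structure in which some agent does not distinguish some false state.
\hfill\qed

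\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-common}}

\smallskip

We start with a lemma that is also used in the next two proofs. Let $\Theta=\{\theta^*,\theta'\}$, and let $L_t$ be the vector of likelihood ratios $\ell_i(s_{i,t}|\theta')/\ell_i(s_{i,t}|\theta^*)$. Given a society, define an auxiliary process by
\[
X_0=\one,\qquad X_{i,t+1}=L_{i,t+1}\,\psi_{i,t}(X_t).
\]
Call the society \emph{explosive} if there is $\gamma>0$ such that $\liminf_t\frac1t\log\min_iX_{i,t}\ge\gamma$ almost surely. The \emph{dual society} replaces every rule by its dual.

\begin{lemma}\label{lemma-explosive}
Suppose a periodic society on a network is explosive under an identifying two-state signal structure. Then it never learns, and the dual society mislearns.
\end{lemma}

\begin{proof}
Let $P$ be the period, and choose $\eta>0$ with $\log(1+\eta)<\gamma$. Write $R_{i,t}=\mu_{i,t}(\theta')/\mu_{i,t}(\theta^*)$ for the odds against the truth.

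A rule $\psi$ turns a vector of odds $R$ into the pooled odds
\[
\frac{\psi(R/(\one+R))}{\psi(\one/(\one+R))}\ge\frac{\psi(R)}{1+\max_jR_j}.
\]
If all beliefs converge to the truth, then all odds stay below $\eta$ from some multiple $t_0$ of $P$ onward. Monotonicity and homogeneity then give
\[
R_{t_0+t}\ge\big(\min_jR_{j,t_0}\big)(1+\eta)^{-t}X'_t,
\]
where $X'$ is the auxiliary process restarted at $t_0$. For each fixed $t_0$ this process has the law of $X$, so the right-hand side diverges almost surely. Hence the society never learns.

The dual rule gives the pooled odds
\begin{equation}\label{eqn-dual}
\frac{\psi(\one+R)}{\psi(\one+\one/R)}\ge\frac{\psi(R)}{1+1/\min_jR_j}.
\end{equation}
The random variable $I=\inf_t(1+\eta)^{-t}\min_iX_{i,t}$ is almost surely positive. Choose $\rho^*$ such that $\rho^*I\ge1/\eta$ with probability at least $1/2$. Suppose all initial odds are at least $\rho^*$. On this event, induction using (\ref{eqn-dual}) gives $R_{i,t}\ge\rho^*(1+\eta)^{-t}X_{i,t}\ge1/\eta$ for all $i$ and $t$, so all odds diverge. The same holds starting from any multiple of $P$.

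It remains to reach odds $\rho^*$ from arbitrary priors. Consider a run in which every agent receives a signal with the largest likelihood ratio. This ratio is at least one for all agents, and exceeds one for some agent. Start the run from $R=\rho\one$. The odds remain at least $\rho$, and after one period some agent's odds exceed $\rho$. An agent who gives positive weight to someone with odds above $\rho$ has pooled odds above $\rho$. Indeed, monotonicity and the positive partial derivative give $\psi(\one+R)>1+\rho$, while $\psi(\one+\one/R)\le1+1/\rho$. By strong connectivity, after $nP$ periods the smallest odds equal some $\phi(\rho)>\rho$.

The function $\phi$ is continuous, so its iterates tend to infinity from any starting point. The left-hand side of (\ref{eqn-dual}) is nondecreasing in $R$. Hence from any priors a finite run brings all odds above $\rho^*$ at a multiple of $P$. This run has positive probability.
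\end{proof}

We will use the following \emph{rare-shock signals}. Given a positive vector $y\ne\one$ and a small $q>0$, each agent with $y_i\ne1$ observes a binary signal. It equals 1 with probability $q$ under $\theta^*$ and $qy_i$ under $\theta'$. The other agents observe a constant. If under $\theta^*$ all binary signals coincide, then
\begin{equation}\label{eqn-shock}
L=y\ \text{ with probability }q,\qquad L=\one+\frac q{1-q}(\one-y)\ \text{ otherwise}.
\end{equation}
To give every profile positive probability, we \emph{perturb} this law by mixing it, with a small weight, with the product of its marginals. This changes no agent's likelihoods. It preserves any given strict inequality for the expectation of a function of finitely many signal profiles.

We can now prove the proposition. If $\psi$ is moderate, reliability follows from Corollary \ref{coro-attention}. Suppose $\psi(y)>a\cdot y$ for some $y$, and scale $y$ so that $\psi(y)=1$. Under (\ref{eqn-shock}), differentiability at $\one$ gives
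\[
\EE\log\psi(L)=q(1-a\cdot y)+o(q).
\]
This is positive for small $q$, and remains so after a perturbation. Since all agents use $\psi$, we have $X_{t+1}=\psi(X_t)L_{t+1}$, and therefore $\psi(X_{t+1})=\psi(X_t)\psi(L_{t+1})$. By the strong law of large numbers the society is explosive. By Lemma \ref{lemma-explosive} it never learns.

If $\psi<H_a$ somewhere, then $\psi^*>A_a$ somewhere. The society using $\psi^*$ is then explosive for suitable signals, so the society using $\psi$ mislearns.
\hfill\qed

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-power}}

\smallskip

Power means with $|\alpha|\le1$ are moderate, and duality replaces $\alpha$ by $-\alpha$. By Corollary \ref{coro-attention} and Lemma \ref{lemma-explosive}, it suffices to make the society explosive when $\alpha>1$.

Let $W$ be the weight matrix and $\pi=\pi W$ its stationary distribution, which is positive. Choose a nonzero $z\in[-1,1]^n$ with $\pi\cdot z=0$. Agent $i$ observes $\xi_i\in\{-1,1\}$, which has probability $1/2$ under $\theta^*$ and $(1+\beta\xi_iz_i)/2$ under $\theta'$, where $\beta>0$ is small. The vector $Y_t=X_t^\alpha$ satisfies $Y_{t+1}=L_{t+1}^\alpha(WY_t)$.

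Let $Q_t=\max_iY_{i,t}/\min_iY_{i,t}$, and let $c>0$ be the smallest entry of $W^n$. For every sequence of signals, $Y_{t+n}$ lies between $(1-\beta)^{\alpha n}W^nY_t$ and $(1+\beta)^{\alpha n}W^nY_t$. Hence
\[
Q_{t+n}\le(1+O(\beta))\big(1+(1-c)(Q_t-1)\big).
\]
Similarly $Q_{t+1}\le(1+O(\beta))Q_t$. Since $Q_0=1$, we get $Q_t=1+O(\beta)$ uniformly in $t$ and the signals. Therefore
\[
\frac{\pi\cdot Y_{t+1}}{\pi\cdot Y_t}=\sum_iw_iL_{i,t+1}^\alpha,
\qquad\text{where }w_i=\frac{\pi_i(WY_t)_i}{\pi\cdot Y_t}=\pi_i+O(\beta).
\]
The $w_i$ sum to one, and $w\cdot z=O(\beta)$. If all $\xi_i$ equal a common fair sign $\xi$, the logarithm of this ratio is
\[
\alpha\beta\xi\,(w\cdot z)+\tfrac12\alpha(\alpha-1)\beta^2\sum_i\pi_iz_i^2+O(\beta^3).
\]
For a small fixed $\beta$, its conditional expectation exceeds a positive constant. The logarithm of the ratio is bounded over all profiles and histories, so this remains true after mixing in independent signs with small probability. By the strong law for bounded martingale differences, $\pi\cdot Y_t$ grows exponentially almost surely. Since $Q_t$ is bounded, the society is explosive.
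\hfill\qed

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-one-agent}}

\smallskip

Corollary \ref{coro-attention} shows that (i) implies (ii). For the converse, let $a$ be the weights of $\psi$ and put $\Delta(x)=\psi(x)-a\cdot x$. We assume that $\Delta(x)>0$ for some $x$, and construct an explosive society whose other rules are arithmetic means. By Lemma \ref{lemma-explosive} it never learns. If instead $\psi<H_a$ somewhere, we apply the construction to $\psi^*$ and pass to the dual society, which uses $\psi$ and harmonic means and mislearns.

Call a stochastic matrix \emph{feasible} if its $(i,j)$ entry is zero unless $i$ listens to $j$. For now we allow zero weights on the links of $G$.

\begin{lemma}\label{lemma-profile}
There are an agent $o\ne1$ who listens to agent 1, a positive vector $y\ne\one$ with $y_o=1$, and a product $B$ of $k\ge0$ feasible matrices, each leaving coordinate $o$ unchanged, such that $\Delta(By)>0$. If $G$ is undirected, $y$ can be chosen to differ from $\one$ in one coordinate only.
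\end{lemma}

\begin{proof}
For the first claim take any such $o$, $y=x/x_o$ and $k=0$.

Let $G$ be undirected, and let $N$ be the set of agents to whom agent 1 listens. The function $\Delta$ depends only on the coordinates in $N$, and $x$ is not constant on $N$. It suffices to reproduce a multiple of $x$ on $N$.

Suppose $x_1$ is the largest or the smallest value of $x$ on $N$. Choose $o\in N$ at the opposite extreme, and scale $x$ so that $x_o=1$. Let $y_1=x_1$, and let all other coordinates of $y$ equal one. In one step, each $j\in N$ obtains $x_j$ by averaging their own value with that of agent 1.

Otherwise, let $o$ minimize and $h$ maximize $x$ on $N$. Both differ from agent 1. Scale $x$ so that $x_o=1$. Let $y_h=x_h$, and let all other coordinates of $y$ equal one. Go through the agents $j\in N\setminus\{o,h\}$, taking $j=1$ last. For each of them, agent 1 forms the average of the values of $o$ and $h$ that equals $x_j$, and then $j$ copies agent 1. In each step all other agents keep their values.
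\end{proof}

Use the rare-shock signals (\ref{eqn-shock}) for this $y$. Agent $o$ receives no information, and if $G$ is undirected only one agent does. Consider the following cycle of $P=n+T+k+2$ periods, where $T$ and $\tau\in(0,1)$ are chosen below. Agents who are not mentioned put all weight on themselves.
\begin{enumerate}
\item For $n$ periods, every agent other than $o$ copies a neighbor who is one step closer to $o$.
\item For $T$ periods, nobody pools.
\item For $k$ periods, the agents apply the factors of $B$.
\item Agent 1 applies $\psi$.
\item Agent $o$ gives weight $\tau$ to agent 1 and keeps weight $1-\tau$.
\end{enumerate}

Let $\chi$ be coordinate $o$ of the auxiliary process at the start of a cycle. Stage 1 erases the dependence on all other initial coordinates. So after stage 3 the process equals $\chi Z$, where $Z$ is obtained from $\one$ by alternately applying stochastic matrices and multiplying by the likelihood ratios of the cycle. These ratios have mean one and are independent across periods. Hence $\EE Z=\one$ and
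\[
\EE\psi(Z)=1+\EE\Delta(Z).
\]

We expand $\EE\Delta(Z)$ as $q\to0$ with $T$ fixed, according to the number of shocks $L=y$ in stages 1--3. If there is no shock, then $Z=\one+O(q)$, so $\Delta(Z)=o(q)$ by differentiability. Two or more shocks have probability $O(q^2)$, and $Z$ is bounded. A single shock in a given period has probability $q+O(q^2)$. If this period is in stage 2, then $Z\to By$. If it is in stage 1 or 3, then all coordinates of the limit of $Z$ lie between $\min_iy_i$ and $\max_iy_i$, and so do the values of $\psi$ and $A_a$ at this limit. Therefore
\[
\EE\Delta(Z)\ge q\Big[T\Delta(By)-(n+k)\big(\max_iy_i-\min_iy_i\big)\Big]+o(q).
\]
Choose $T$ so that the bracket is positive, and then choose $q$ so that $\EE\psi(Z)>1$.

Over the whole cycle, coordinate $o$ is multiplied by
\[
U=1-\tau+\tau L'\psi(Z),
\]
where $L'$ is the likelihood ratio of agent 1 in stage 4. This ratio has mean one and is independent of $Z$. Thus the derivative of $\EE\log U$ at $\tau=0$ is $\EE\psi(Z)-1>0$. Fix $\tau$ with $\EE\log U>0$. If several agents receive signals, perturb their joint law while keeping this inequality.

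Finally, we give every link positive weight. Replace each arithmetic weight vector $b$ in the cycle by $(1-\epsilon)b+\epsilon u_i$, where $u_i$ is uniform on the agents to whom its user $i$ listens. Repeating the cycle defines a periodic society on $G$ of the form in (ii). Each new rule is at least $1-\epsilon$ times the old one. By monotonicity and homogeneity, each cycle multiplies coordinate $o$ by at least $(1-\epsilon)^PU$. These lower bounds are i.i.d.\ across cycles, and have positive expected logarithm when $\epsilon$ is small. So coordinate $o$ grows exponentially along the cycles, almost surely.

Since all links now have positive weight, after stage 1 every coordinate is at least a fixed multiple of the value of coordinate $o$ at the start of the cycle. The smallest coordinate falls by at most a bounded factor per period. Hence the society is explosive.
\hfill\qed

\end{document}
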